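\documentclass{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\link}{\mathsf{link}}
\DeclareMathOperator{\free}{\mathsf{Free}}
\DeclareMathOperator{\rank}{\mathsf{rank}}
\DeclareMathOperator{\tr}{\mathsf{tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mangle}{\measuredangle}
\newcommand{\wt}[1]{\Vert #1\Vert}

\begin{document}

\title[Local Quasiconvexity and Sectional Curvature]{Local Quasiconvexity and Negative Sectional Curvature via an Isoperimetric Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mart\'inez-Pedroza and Wise that a group acting properly and cocompactly on a $CAT(0)$ $2$-complex of negative sectional curvature is locally quasiconvex. The proof rests on one linear isoperimetric inequality, in which cells are counted modulo a subgroup. The same inequality yields their cocompact core theorem. The $CAT(0)$ hypothesis is not needed, and the angles may be arbitrary.
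\end{abstract}

\maketitle

\section{Introduction}

A subset $Y$ of a geodesic space is \emph{quasiconvex} if the geodesics with endpoints in $Y$ stay uniformly close to $Y$. A hyperbolic group is \emph{locally quasiconvex} if all its finitely generated subgroups are quasiconvex in a Cayley graph. Such a group is \emph{coherent}, that is, these subgroups are finitely presented.

Wise introduced the sectional curvature of a $2$-complex as a local test for these properties, and treated free actions~\cite{Wi04}. Mart\'inez-Pedroza and Wise extended his results to proper actions~\cite{MW13}. Both papers prove coherence for arbitrary angles, but prove local quasiconvexity only for angles that come from a $CAT(0)$ metric. More recently, Linton determined which one-relator groups are locally quasiconvex~\cite{Li25}. Wilton has conjectured local quasiconvexity under a related curvature condition~\cite[Conj.~12.9]{Wil22}, which we do not address.

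In this paper we derive the core and quasiconvexity theorems of~\cite{MW13} from a single inequality. We first recall the setting.

\begin{defn}[Negative Sectional Curvature]\label{defn:curvature}
A combinatorial $2$-complex $X$ is \emph{angled} if each corner $c$ of each $2$-cell carries a real number $\mangle(c)$. The corners at a vertex are the edges of its link. For a finite subgraph $\Delta$ of a link, put
\[ \kappa(\Delta)=2\pi-\pi\chi(\Delta)-\sum_{c\text{ an edge of }\Delta}\mangle(c). \]
We say that $X$ has \emph{negative sectional curvature} if there is $\alpha<0$ such that:
\begin{enumerate}
\item $\kappa(\Delta)\leq\alpha$ whenever $\Delta$ is connected, has an edge, and has no vertex of valence one;
\item the angles of each $n$-sided $2$-cell add up to at most $(n-2)\pi$.
\end{enumerate}
\end{defn}

\begin{defn}[$G$-complex]
A \emph{$G$-complex} is a combinatorial $2$-complex on which $G$ acts cellularly, so that each cell is fixed pointwise by its stabilizer. In an \emph{angled $G$-complex} the action also preserves the angles.
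\end{defn}

Throughout the paper, $X$ is a simply connected, proper and cocompact angled $G$-complex with negative sectional curvature, $H$ is a subgroup of $G$, and $Y\subseteq X$ is a nonempty connected $H$-cocompact subcomplex. The first result is~\cite[Thm.~1.3]{MW13}.

\begin{thm}[Cocompact Core]\label{thm:core}
The subcomplex $Y$ lies in a simply connected $H$-cocompact subcomplex of $X$.
\end{thm}

The main result is the following.

\begin{thm}[Quasiconvexity]\label{thm:qc}
The subcomplex $Y$ is quasiconvex with respect to any $G$-invariant geodesic metric that induces the topology of $X$.
\end{thm}

The main theorem of Mart\'inez-Pedroza and Wise~\cite[Thm.~1.6]{MW13} is the case in which the metric is $CAT(0)$ with convex cells, the angles are those of the metric, and $Y$ is simply connected.

The strategy is as follows. We show that, counted modulo $H$, the size of a set of $2$-cells is bounded linearly by the number of its free edges outside $Y$ (Proposition~\ref{prop:iso}). In particular there is a largest set with no such edges, and adding it to $Y$ produces the core. Now take a path of length $n$ with endpoints in $Y$, and fill it relative to the core. By the inequality, peeling one layer off the filling removes a definite proportion of its $H$-orbits of cells. The filling is thus exhausted after $O(\log n)$ layers, so the core contains a path that stays $O(\log n)$-close to the given one. A geodesic that strayed far from $Y$ would contradict this.

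\begin{cor}[Local Quasiconvexity Criterion]
The group $G$ is hyperbolic and locally quasiconvex. In particular, it is coherent.
\end{cor}
\begin{proof}
Apply Proposition~\ref{prop:iso} with $H$ trivial and $Y$ a vertex. It shows that every mod~$2$ cycle with $n$ edges bounds a mod~$2$ chain with $O(n)$ cells. A group acting properly and cocompactly on a simply connected $2$-complex with this property is hyperbolic: this is~\cite[Prop.~4.1]{KK21} for free actions, and the property does not depend on the complex~\cite[\S2]{BKV24}.

Making the triangles of the second barycentric subdivision equilateral gives $X$ an invariant geodesic metric~\cite[I.7.19]{BH99}. Given a finitely generated $H\leq G$, join a vertex by edge paths to its images under the generators, and let $Y$ be the union of the $H$-translates of these paths. Then $Y$ is quasiconvex by Theorem~\ref{thm:qc}, and quasi-isometries of hyperbolic spaces preserve quasiconvexity.
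\end{proof}

Several ingredients come from earlier work. Attaching discs, folding in the manner of Stallings~\cite{St83}, and counting vertices by Gauss--Bonnet is the method of~\cite{Wi04}. The weighted count, and the idea of bounding the Euler characteristic by $\ell^2$-methods, are from~\cite{MW13}; here we need only the positivity of a trace, due to Kaplansky~\cite{Ka69}. Euler characteristic estimates that allow free edges are used to prove hyperbolicity in~\cite[\S5.3]{Ta26}. Fillings of logarithmic radius are familiar in hyperbolic groups~\cite{GS02}, and homological fillings are cut into layers in~\cite{KK21}. Our last step adapts the usual proof that quasigeodesics are stable~\cite[III.H.1.7]{BH99}.

What we add is the inequality for arbitrary sets of $2$-cells modulo $H$, and the observation that layers can be counted modulo $H$ as well. These replace the counting and stabilization of immersions in~\cite{MW13}, together with its analysis of minimal disc diagrams, good paths and subdivisions. No result of~\cite{Wi04} or~\cite{MW13} is assumed.

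\subsection*{Outline of the paper.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:euler} bounds the Euler characteristic from above and from below, and Section~\ref{sec:iso} combines these bounds into the isoperimetric inequality. Theorem~\ref{thm:core} is proved in Section~\ref{sec:core}, and Theorem~\ref{thm:qc} in Section~\ref{sec:qc}.

\section{Preliminaries}\label{sec:prelim}

Fix an integer $m\geq1$ that bounds the orders of the cell stabilizers of $X$, the numbers of sides of its $2$-cells, and the numbers of corners at its vertices.

\begin{defn}[Weight]
An $H$-set $A$ is \emph{cofinite} if it has finitely many orbits and its stabilizers are finite. Its \emph{weight} is $\wt{A}=\sum_{a\in H\backslash A}|H_a|^{-1}$.
\end{defn}

Let $f\colon A\to B$ be an $H$-map of cofinite $H$-sets, and let $\varphi$ be an invariant function on $A$. The orbit-stabilizer formula for the action of $H_b$ on $f^{-1}(b)$ gives
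\begin{equation}\label{eq:count}
\sum_{a\in H\backslash A}\frac{\varphi(a)}{|H_a|}=\sum_{b\in H\backslash B}\frac{1}{|H_b|}\sum_{a\in f^{-1}(b)}\varphi(a).
\end{equation}
In particular, $\wt A\geq\wt B$ if $f$ is onto, and $\wt A\leq k\wt B$ if $f$ is at most $k$-to-one.

\begin{defn}[Complexes over $X$]
A \emph{complex over $X$} is a cocompact $H$-complex $W$ with an equivariant combinatorial map $W\to X$. It \emph{contains} an $H$-subcomplex $B\subseteq X$ if it has a specified $H$-subcomplex mapping isomorphically to $B$. The map is an \emph{immersion} if it is injective on each link. Writing $W_i$ for the set of $i$-cells, put
\[ \chi(H,W)=\wt{W_0}-\wt{W_1}+\wt{W_2}. \]
\end{defn}

A complex over $X$ inherits angles from $X$. Its stabilizers have order at most $m$, so each orbit of cells has weight at least $1/m$.

\begin{defn}[Free Edges]
For a set $S$ of $2$-cells of $X$ and a subcomplex $B\subseteq X$, let $\free(S,B)$ be the set of edges outside $B$ that are traversed exactly once, in total, by the attaching maps of the cells of $S$. We write $\bar S$ for the union of the closed cells of $S$.
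\end{defn}

\section{Curvature and Euler Characteristic}\label{sec:euler}

\begin{lem}[Gauss--Bonnet Inequality]\label{lem:GB}
If $W$ is a complex over $X$, then
\[ 2\pi\chi(H,W)\leq\sum_{v\in H\backslash W_0}\frac{\kappa(\link(v,W))}{|H_v|}. \]
\end{lem}
\begin{proof}
Each vertex $v$ contributes $2\pi$ to $\kappa(\link(v,W))$, each end of an edge at $v$ contributes $-\pi$, and each corner $c$ at $v$ contributes $\pi-\mangle(c)$. Use~\eqref{eq:count} to regroup the ends by edges and the corners by $2$-cells. Each edge then contributes $-2\pi$, and each $2$-cell contributes at least $2\pi$ by Definition~\ref{defn:curvature}(2).
\end{proof}

Homology has complex coefficients until Section~\ref{sec:qc}. For a finite subgroup $K\leq H$, the permutation module $\C[H/K]$ is the summand of $\C H$ defined by the idempotent $|K|^{-1}\sum_{k\in K}k$. Hence the cellular chain groups of a complex over $X$, absolute or relative, are finitely generated projective $\C H$-modules.

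We recall the rank of such a module $M$; see~\cite[\S1.1, \S6.1]{Lu02}. For a bounded equivariant operator $F$ on $\ell^2(H)^n$ put $\tr F=\sum_i\langle F\delta_i,\delta_i\rangle$, where $\delta_i$ is the identity of $H$ in the $i$-th summand. Then $\tr FF'=\tr F'F$ and $\tr F^*F\geq0$. If $M$ is the image of an idempotent matrix $E$ over $\C H$, put $\rank M=\tr E$. This depends only on $M$, is additive in direct sums, and equals $|K|^{-1}$ for $\C[H/K]$. Kaplansky's theorem states that $\rank M\geq0$. Indeed, the orthogonal projection $\Pi$ onto the image of $E$ in $\ell^2(H)^n$ satisfies $\Pi E=E$ and $E\Pi=\Pi$, so $\tr E=\tr\Pi=\tr\Pi^*\Pi\geq0$.

\begin{lem}[Lower Bound]\label{lem:lower}
Let $W$ be a connected complex over $X$ that contains $Y$. If $H_1(Y)\to H_1(W)$ is onto, then $\chi(H,W)\geq\chi(H,Y)$.
\end{lem}
\begin{proof}
Since $H_1(W,Y)=H_0(W,Y)=0$, the sequence
\[ 0\to H_2(W,Y)\to C_2(W,Y)\to C_1(W,Y)\to C_0(W,Y)\to0 \]
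is exact. It splits because the chain groups are projective. Thus $H_2(W,Y)$ is finitely generated and projective, and $\chi(H,W)-\chi(H,Y)=\rank H_2(W,Y)\geq0$.
\end{proof}

\section{Equivariant Immersions and the Isoperimetric Inequality}\label{sec:iso}

\begin{prop}[Isoperimetric Inequality modulo $H$]\label{prop:iso}
There is a constant $C_0$ such that every cofinite $H$-set $S$ of $2$-cells of $X$ satisfies
\[ \wt S\leq C_0\bigl(\wt{\free(S,Y)}+1\bigr). \]
\end{prop}

The idea is to place $S$ in an immersed complex to which both bounds of Section~\ref{sec:euler} apply. Let $U$ be the set of vertices that lie in $Y$ or on an edge of $\free(S,Y)$.

\begin{lem}[Fill, Fold and Collapse]\label{lem:envelope}
There is a complex $W$ over $X$ containing $Y\cup\bar S$ such that:
\begin{enumerate}
\item $W\to X$ is an immersion;
\item $\chi(H,W)\geq\chi(H,Y)$;
\item the link of each vertex of $W$ outside $U$ has no vertex of valence one, and is neither empty nor a single point.
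\end{enumerate}
\end{lem}
\begin{proof}
\emph{Fill.} Add finitely many orbits of edge paths to $Y\cup\bar S$ to obtain a connected $H$-cocompact subcomplex $B\subseteq X$. The surjection $C_1(B,Y)\to C_0(B,Y)$ splits, so its kernel is a finitely generated $\C H$-module, and hence so is $H_1(B,Y)$. As $Y$ is connected, $H_1(B,Y)$ is generated by finitely many embedded cycles of $B$. By van Kampen's lemma, each of these is the boundary of a disc $D_j$ mapping combinatorially to $X$. Attach $H\times D_j$ to $B$ along the translates of this cycle, for each $j$. The result is a connected complex $W$ over $X$ that contains $B$, and $H_1(Y)\to H_1(W)$ is onto.

\emph{Fold.} Suppose $W\to X$ is not an immersion. Then either two oriented edges leave the same vertex and have the same image, or two $2$-cells have the same image and the same attaching map. Identify such a pair, and likewise all its translates. The quotient is a connected complex over $X$. It still contains $B$, since only cells with the same image are identified. Any two identified vertices are joined in $W$ by a path that becomes a product of backtracks in the quotient. So the quotient map is $\pi_1$-surjective, and $H_1(Y)$ still maps onto $H_1(W)$. By~\eqref{eq:count}, the total weight of the cells drops by at least $1/m$. After finitely many folds (1) holds, and then (2) holds by Lemma~\ref{lem:lower}.

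\emph{Collapse.} Suppose an edge outside $Y$ is traversed exactly once by the $2$-cells of $W$, and the cell traversing it is not in $S$. Then delete the orbits of this edge and this $2$-cell. Similarly, if the link of a vertex outside $Y$ is a single point, delete the orbits of this vertex and its edge. In either case the two cells have the same stabilizer, so $\chi(H,W)$ is unchanged. The complex remains connected and immersed, and it still contains $Y\cup\bar S$. Repeat until neither move is possible. Now every edge outside $Y$ that is traversed exactly once belongs to $\free(S,Y)$. A vertex of valence one in a link is an end of an edge traversed exactly once, so (3) follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:iso}]
Take $W$ from Lemma~\ref{lem:envelope}. Its links are subgraphs of links of $X$. There are finitely many such subgraphs up to the action of $G$, so their curvatures have an upper bound $\kappa_0>0$ depending only on $X$.

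Let $\Delta$ be the link of a vertex of $W$ outside $U$. Each component $\Delta_i$ of $\Delta$ either is a point, with $\kappa(\Delta_i)=\pi$, or satisfies $\kappa(\Delta_i)\leq\alpha$. Moreover
\[ \kappa(\Delta)=2\pi+\sum_i\bigl(\kappa(\Delta_i)-2\pi\bigr). \]
Thus $\kappa(\Delta)\leq\alpha$ if $\Delta$ has an edge. Otherwise $\Delta$ has at least two points and $\kappa(\Delta)\leq0$.

Let $V$ be the set of vertices of $\bar S$ outside $U$. Their links have edges, so Lemma~\ref{lem:GB} gives
\[ 2\pi\chi(H,Y)\leq2\pi\chi(H,W)\leq\kappa_0\wt U-|\alpha|\,\wt V. \]
Hence $\wt V$ is bounded by a linear function of $\wt U$ that does not depend on $S$. Finally $\wt U\leq\wt{Y_0}+2\wt{\free(S,Y)}$, and counting corners gives $\wt S\leq m(\wt U+\wt V)$.
\end{proof}

\section{Existence of Cores}\label{sec:core}

\begin{lem}[Absorbing the Constant]\label{lem:hull}
There are an $H$-cocompact subcomplex $Z$ with $Y\subseteq Z\subseteq X$ and a constant $C\geq1$ such that every cofinite $H$-set $S$ of $2$-cells outside $Z$ satisfies
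\[ \wt S\leq C\,\wt{\free(S,Z)}. \]
\end{lem}
\begin{proof}
The cofinite $H$-sets $\Sigma$ of $2$-cells with $\free(\Sigma,Y)=\emptyset$ are closed under finite unions. By Proposition~\ref{prop:iso}, each has at most $mC_0$ orbits. Let $\Sigma$ be the largest of them, and put $Z=Y\cup\bar\Sigma$.

Let $S$ be a nonempty cofinite $H$-set of $2$-cells outside $Z$. Every edge of $Z$ outside $Y$ is traversed at least twice by $\Sigma$, so $\free(S\cup\Sigma,Y)\subseteq\free(S,Z)$. The smaller set is nonempty by maximality, so $\wt{\free(S,Z)}\geq1/m$. Applying Proposition~\ref{prop:iso} to $S\cup\Sigma$ gives $\wt S\leq C_0(1+m)\wt{\free(S,Z)}$.
\end{proof}

We keep $Z$ and $C$ for the rest of the paper.

\begin{proof}[Proof of Theorem~\ref{thm:core}]
The component of $Z$ containing $Y$ is $H$-invariant and cocompact. Let $\gamma$ be a loop in it. Choose a smallest finite set $T$ of $2$-cells outside $Z$ such that $\gamma$ is null-homotopic in $Z\cup X^{(1)}\cup\bar T$, where $X^{(1)}$ is the $1$-skeleton. If $T$ is nonempty, then so is $\free(HT,Z)$ by Lemma~\ref{lem:hull}. After translating, we find an edge of $\free(T,Z)$. Collapsing through this edge removes a cell of $T$ and fixes $\gamma$, contrary to minimality. So $\gamma$ is null-homotopic in $Z\cup X^{(1)}$. Attaching vertices and edges is $\pi_1$-injective, so $\gamma$ is null-homotopic in $Z$.
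\end{proof}

\section{Quasiconvex Cores}\label{sec:qc}

Let $d$ be a metric as in Theorem~\ref{thm:qc}. Closed cells have uniformly bounded diameter. By the \v Svarc--Milnor lemma~\cite[I.8.19]{BH99}, the vertex set with its edge-path metric is quasi-isometrically embedded in the proper metric space $(X,d)$.

\begin{lem}[Logarithmic Tracking]\label{lem:log}
There is a constant $A$ with the following property. If $Q$ is a path in $X$ of length at most $n$ with endpoints in $Y$, then these endpoints are joined by a path $P$ in $Z$ that lies in the $A\log(n+2)$-neighborhood of $Q$.
\end{lem}
\begin{proof}
The path $Q$ is uniformly close to an edge path of length $O(n+1)$ whose endpoints lie in the same closed cells of $Y$ as those of $Q$. So we may assume that $Q$ is an edge path with $n\geq1$ edges, and measure distances in the edge-path metric.

We use chains mod~$2$. Close up $Q$ by a path in $Y$, fill the resulting cycle by a $2$-chain, and discard the cells that lie in $Z$. This leaves a finite set $T$ of $2$-cells outside $Z$ such that the $1$-chain $Q+\partial T$ is supported in $Z$. Its boundary is the sum of the endpoints of $Q$, so these are joined by a path $P$ in $Z$ each of whose edges lies on $Q$ or on a cell of $T$. It remains to show that the cells of $T$ lie within $O(\log(n+2))$ of $Q$. We will use that
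\begin{equation}\label{eq:even}
\text{each edge outside $Z\cup Q$ is traversed an even number of times by $T$.}
\end{equation}

For $k\geq0$, let $T_k$ consist of the cells of $T$ whose boundaries are at distance at least $km$ from $Q$, and put $S_k=HT_k$. Each edge of $\free(S_0,Z)$ has a translate that is traversed exactly once by $T$. This translate lies on $Q$ by~\eqref{eq:even}. Therefore
\[ \wt{S_0}\leq C\,\wt{\free(S_0,Z)}\leq Cn. \]

Consider an edge outside $Z$ that lies on a cell of $T_{k+1}$. It is not on $Q$, and every cell of $T$ along it belongs to $T_k$. By~\eqref{eq:even} it is traversed at least twice by $T_k$, so it is not in $\free(S_k,Z)$. By $H$-invariance, each edge of $\free(S_k,Z)$ therefore lies on a cell of $S_k\setminus S_{k+1}$. A cell has at most $m$ sides, so
\[ \wt{S_k}\leq C\,\wt{\free(S_k,Z)}\leq Cm\bigl(\wt{S_k}-\wt{S_{k+1}}\bigr). \]
It follows that $\wt{S_k}\leq Cn\,e^{-k/(Cm)}$. A nonempty $S_k$ has weight at least $1/m$, so $T_k$ is empty once $k>Cm\log(Cmn)$.
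\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qc}]
Since $Z$ is $H$-cocompact, it lies in the $R$-neighborhood of $Y$ for some $R$. Let $\ell$ be a geodesic with endpoints in $Y$. Let $x\in\ell$ be a point farthest from $Y$, and put $r=d(x,Y)$. We bound $r$ independently of $\ell$.

Travel from $x$ along $\ell$ in each direction for distance $2r$, stopping early if an endpoint is reached. Call the resulting points $y$ and $z$, and let $y'$ and $z'$ be points of $Y$ nearest to them. Using geodesics, form the paths
\[ Q_-=[y',y][y,x]\qquad\text{and}\qquad Q_+=[x,z][z,z'], \]
where $[y,x]$ and $[x,z]$ lie on $\ell$. Their concatenation has length at most $6r$. Put $\rho=A\log(6r+2)$, and let $P$ be the path in $Z$ given by Lemma~\ref{lem:log}. It starts on $Q_-$, ends on $Q_+$, and is covered by their closed $\rho$-neighborhoods. By connectedness, some point of $P$ is within $\rho$ of both a point $a\in Q_-$ and a point $b\in Q_+$.

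There is a point $a_0\in[y,x]$ with
\[ d(a_0,x)-d(a_0,a)\geq r-R-\rho. \]
Indeed, if $a\in[y,x]$, take $a_0=a$ and use $d(a,Y)\leq R+\rho$. Otherwise $y\neq y'$, so $y$ is not an endpoint of $\ell$. Then $d(y,x)=2r$ and $d(y,a)\leq r$, and we take $a_0=y$. Choose $b_0\in[x,z]$ for $b$ in the same way. As $x$ lies between $a_0$ and $b_0$ on $\ell$,
\[ 2\rho\geq d(a,b)\geq d(a_0,x)+d(x,b_0)-d(a_0,a)-d(b_0,b)\geq2(r-R-\rho). \]
Thus $r\leq R+2A\log(6r+2)$, which bounds $r$ in terms of $R$ and $A$.
\end{proof}

\end{document}
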